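\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Chaos and Universality in\\ Combinatorial Threshold-Linear Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A combinatorial threshold-linear network (CTLN) is a recurrent neural network specified by a directed graph. Its neurons are identical, they receive the same input, and every synapse has one of two inhibitory weights. Simulations have long suggested that these networks can be chaotic, but it has remained open which dynamics they can actually produce. We show that they are \emph{universal}. For every fixed choice of the two weights, every $C^1$ vector field on a trapping region is realized, up to a rescaling of time and an arbitrarily small $C^1$ error, on an attracting invariant manifold of some CTLN. In particular, every hyperbolic attractor occurs. To our knowledge, this is the first proof of chaos in the model.

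Our reduction builds on the continuous negation gadget that Anagnostides, Gemp, Piliouras, and Spendlove (EC '26) introduced for autobidding. The gadget needs strong self-inhibition, which CTLNs lack, and we synthesize it from loopless graphs with a suitable spectrum. We also show that fixed points, the main tool for predicting the behavior of a CTLN, cannot determine its attractors. Any finite collection of hyperbolic limit cycles and strange attractors occurs in a CTLN that has exactly one fixed point, which is moreover stable.
\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

A central problem in theoretical neuroscience is to understand how the wiring of a network shapes its activity. \emph{Combinatorial threshold-linear networks (CTLNs)} were introduced by \citet{MDIC} to isolate this problem. A CTLN has no delays, no noise, and no differences between neurons. A synapse is weakly inhibitory if it corresponds to an edge of a directed graph, and strongly inhibitory otherwise. Once the two weights are fixed, any difference in behavior is due to the graph.

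The model has a well-developed theory of fixed points, many of which can be read off the graph \citep{CGM19,CM23}. Its other attractors are much less understood. \citet{MDIC} found limit cycles, quasiperiodicity, and chaos in simulations. Limit cycles have since been established for special networks \citep{BCRR}, but we know of no proof that any CTLN is chaotic. In practice, dynamic attractors are predicted from certain unstable fixed points, a heuristic that is very accurate on small graphs \citep{PMMC}. Two basic questions have thus remained open. Which dynamics can be produced by connectivity alone? And do the fixed points of a CTLN restrict its attractors?

\subsection{Our results: connectivity alone is universal}

We answer both questions for every admissible choice of the weights, including the standard one used in simulations.

\subsubsection{Arbitrary dynamics}

Our main result is that CTLNs simulate every $C^1$ vector field on a trapping region, on an attracting invariant manifold (Theorem~\ref{thm:main}). Although a CTLN is only piecewise linear, the simulated field is $C^1$ and the error is small in the $C^1$ norm. Classical structural stability therefore applies, and every hyperbolic attractor appears in some CTLN (Corollary~\ref{cor:chaos}). If the manifold is not required to be attracting, oriented graphs without sinks suffice (Theorem~\ref{thm:oriented}).

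\paragraph{Proof of the simulation result}
We start from an idea of \citet{AGPS}, who simulate nonlinear systems by competing autobidders. They remove the sign constraint by attaching to each variable $x$ a fast variable $\bar x$ with
\begin{equation}\label{eq:negation}
\frac{d\bar x}{dt}=\lambda(C-x-\bar x),\qquad \lambda\gg1 .
\end{equation}
Since $\bar x\approx C-x$, inhibition by $\bar x$ acts as excitation by $x$. They obtain nonlinear terms by superposing thresholds, which in their setting are reserve prices. We use both ideas.

The obstacle is that \eqref{eq:negation} requires a unit that inhibits itself at a rate of our choosing, while a CTLN has no self-connections. One would like to substitute a synchronized group of neurons that inhibit each other. However, the interaction matrix of such a group has trace zero. Its large Perron eigenvalue must be offset by eigenvalues with negative real part, and these tend to destroy synchrony. Our main gadget spreads this negative trace over so many oscillatory modes that each of them stays stable (Lemma~\ref{lem:block}).

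The gadget gives us continuous negation, finely adjustable weights, and finely adjustable biases. A large pool of neurons then absorbs the inhibition that is shared by the whole network (Lemma~\ref{lem:normal}). A slow manifold argument completes the proof (Lemma~\ref{lem:slow}).

\subsubsection{Fixed points}

In the second part, we show that if the target field has no zero, the simulating network can be chosen to have exactly one fixed point, which is stable and supported on a clique (Theorem~\ref{thm:unique}). Such a network looks convergent to any method based on fixed points, yet it can have any number of strange attractors. We also show that every directed graph is an induced subgraph of the support of a stable fixed point (Theorem~\ref{thm:support}).

\subsection{Related work}

\paragraph{Threshold-linear networks}
Symmetric networks have an energy function \citep{HSS}. At the other extreme, a CTLN on an oriented graph without sinks has no stable fixed point \citep{MDIC}. \citet{CGM24} studied the conjecture that every stable fixed point of a CTLN is supported on a clique. It was refuted by \citet{Gen}, and \citet{Liu} showed that the parameter thresholds for non-clique stable fixed points are unbounded. Lemma~\ref{lem:block} also yields such fixed points, and we claim no priority for their existence. Theorem~\ref{thm:unique} exploits \emph{graphical domination}, a rule that excludes a neuron from every fixed point \citep{CGM19,Cur}.

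\paragraph{Universality of dynamical systems}
\citet{Smale} showed that general competitive systems can have arbitrary dynamics. Recurrent networks with freely chosen real weights approximate any trajectory over a finite time \citep{FN}, and they realize structurally stable dynamics on invariant manifolds \citep{Vak}. Our use of slow integrators coupled to a layer of faster nonlinear units follows that line of work. Those constructions choose weights and biases to fit the target, whereas in a CTLN neither can be chosen.

\paragraph{Autobidding}
The simulation of \citet{AGPS} covers systems in which each nonlinearity depends on its own variable, and it controls the uniform error in the vector field. The persistence of continuous-time chaos under that error is checked numerically. The $C^1$ control obtained here is what lets us prove persistence in our setting.

\paragraph{Spectra of nonnegative matrices}
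Lemma~\ref{lem:block} solves a special inverse spectral problem. The general theory of nonzero spectra is due to \citet{BH} and \citet{KOR}. We give a direct construction, using the standard device of a code tree whose leaves are identified with its root.

\section{Preliminaries}

\subsection{Combinatorial threshold-linear networks}

All graphs are finite and directed, without loops or multiple edges. The CTLN of a graph $G$ on $\{1,\dots,n\}$ is
\begin{equation}\label{eq:ctln}
\dot x_i=-x_i+\Big[\theta+\sum_j W_{ij}x_j\Big]_+,\qquad
W_{ij}=\begin{cases}0&\text{if } i=j,\\ -1+\eps&\text{if } j\to i,\\ -1-\delta&\text{otherwise,}\end{cases}
\end{equation}
where $[s]_+=\max\{s,0\}$. The parameters are \emph{legal} if $\theta,\delta>0$ and $0<\eps<\delta/(1+\delta)$. The standard choice is $(\eps,\delta,\theta)=(1/4,1/2,1)$. Throughout, we fix arbitrary $\eps\in(0,1)$ and $\delta>0$. Multiplying $\theta$ by a positive constant only rescales $x$, so we may choose $\theta$ freely in the proofs.

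It is convenient to work with missing edges. We say that $j$ \emph{represses} $i$ if $j\ne i$ and $j\not\to i$. The \emph{repression matrix} $\mat M$ has $\mat M_{ij}=1$ in that case and $\mat M_{ij}=0$ otherwise. With $\kappa=\eps+\delta$ and $g=1-\eps$, system \eqref{eq:ctln} becomes
\begin{equation}\label{eq:drive}
\dot x_i=\max\{-x_i,\ u-\eps x_i-\kappa(\mat Mx)_i\},\qquad u=\theta-g\sum_jx_j .
\end{equation}
We call the second entry of the maximum the \emph{drive} of $i$. The neuron is \emph{on} if its drive exceeds $-x_i$, and \emph{off} if its drive is less than $-x_i$. Our constructions work for every $g>0$, a freedom used only in Theorem~\ref{thm:oriented}. The fixed points of \eqref{eq:drive} are the solutions of
\begin{equation}\label{eq:fp}
\eps x_i=[u-\kappa(\mat Mx)_i]_+\qquad\text{for all } i .
\end{equation}
The \emph{support} of a fixed point is the set of its nonzero coordinates. A \emph{clique} is a set of neurons none of which represses another.

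\subsection{Attractors}

Let $F$ be a $C^1$ vector field on $\R^d$. A \emph{trapping region} is a compact domain $K$, not necessarily connected, with a smooth boundary along which $F$ points strictly inward. An \emph{attractor} is a compact invariant set that has a dense orbit and is the maximal invariant subset of a compact forward-invariant neighborhood.

We use the structural stability theorem in the following form \citep{FH}. Suppose that the maximal invariant set of $F$ in a trapping region $K$ is hyperbolic. Then the same holds for every $\hat F$ that is sufficiently $C^1$-close to $F$ on $K$, and the two sets are \emph{orbit equivalent}: a homeomorphism between them carries oriented orbits to oriented orbits.

\section{Simulating smooth flows and chaos in CTLNs}\label{sec:sim}

\subsection{Simulating a general vector field}

\begin{definition}[Simulation]\label{def:sim}
A CTLN \emph{$\eta$-simulates} $F$ on a trapping region $K$ if there are
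\begin{itemize}
\item a $C^1$ field $\hat F$ with $\|\hat F-F\|_{C^1(K)}<\eta$, for which $K$ is a trapping region, and
\item a constant $\mu>0$ and a $C^1$ embedding $\Phi:K\to\R^n_{\ge0}$ that maps solutions of $\dot y=\mu\hat F(y)$ to solutions of the CTLN.
\end{itemize}
The simulation is \emph{attracting} if $\Phi(\operatorname{int}K)$ lies in the interior of a compact forward-invariant set whose trajectories approach $\Phi(K)$ uniformly and exponentially fast.
\end{definition}

\begin{theorem}[CTLNs are universal]\label{thm:main}
Let $F$ be a $C^1$ vector field on $\R^d$ with a trapping region $K$, and let $\eta>0$. There is a graph whose CTLN gives an attracting $\eta$-simulation of $F$ on $K$.
\end{theorem}

In our construction, the simulated variables are the activities of $d$ of the neurons, up to a shift and a common scale. The proof uses three gadgets.

\subsubsection{Nonlinear function}

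We first write the target as a superposition of thresholds. A neuron near its threshold responds with a slope that depends on its recent history, so we allow that slope to be anywhere in $[0,1]$.

\begin{lemma}\label{lem:relu}
Let $K^+\subset\R^d$ be a closed ball, $F$ a $C^1$ field, and $\eta>0$. There are $\rho>0$ and a field
\[
F_0(y)=\mat Ay+a+\sum_k b_k[p_k(y)]_+,
\]
with $b_k\in\R^d$ and finitely many affine functions $p_k$ whose gradients $c_k$ are unit vectors, such that the following hold.
\begin{enumerate}
\item[(i)] $|F_0-F|\le\eta/2$ on $K^+$.
\item[(ii)] Let $y\in K^+$ and $\chi_k\in[0,1]$, with $\chi_k=1$ if $p_k(y)\ge\rho$ and $\chi_k=0$ if $p_k(y)\le-\rho$. Then $\|\mat A+\sum_k\chi_kb_kc_k^{\top}-DF(y)\|\le\eta/2$.
\item[(iii)] For every index set $\sigma$, the map $\mat Ay+a+\sum_{k\in\sigma}b_kp_k(y)$ has a unique zero $y_\sigma$, and $p_k(y_\sigma)\ne0$ for all $k$.
\end{enumerate}
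The list $(p_k)$ can be required to contain any given finite set of affine functions with unit gradients.
\end{lemma}

The proof is in Appendix~\ref{app:sim}.

\subsubsection{Self-inhibition}

The next gadget is a group of neurons that acts as one neuron with a strong inhibitory loop. Suppose that the group has internal repression matrix $\mat C$ with all row sums equal to $m$. Suppose also that its members are on and have the same repressors outside the group. Their activities $X$ then satisfy
\[
\dot X=I(t)\one-(\eps\mat I+\kappa\mat C)X
\]
for a common input $I(t)$. Synchrony is stable if the other eigenvalues of $\mat C$ have real part greater than $-\eps/\kappa$. For legal parameters, $\eps/\kappa<1/2$. This excludes complete graphs, where the real parts are $-1$, and regular tournaments, where they are $-1/2$.

\begin{lemma}\label{lem:block}
For every $\nu>0$ and every sufficiently large integer $m$, there are arbitrarily large $0/1$ matrices $\mat C$ with zero diagonal and all row sums equal to $m$, such that $m$ is an algebraically simple eigenvalue and every other eigenvalue has real part greater than $-\nu$.
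\end{lemma}

\begin{proof}
Fix an integer $\ell>1/\nu$, and consider
\[
P_T(s)=\prod_{j=1}^{\ell}\Big(\big(s+\tfrac1{2\ell}\big)^2+T^2j^2\Big)=s^{2\ell}+s^{2\ell-1}+\cdots .
\]
All coefficients are positive. Round them up to integers, which leaves the two displayed ones unchanged, and call the result $P$. On the circle of radius $1/(2\ell)$ about a root of $P_T$, we have $|P_T|=\Omega(T^{2\ell-1})$ and $|P-P_T|=O(T^{2\ell-2})$ as $T\to\infty$. Fix a large $T$. By Rouch\'e's theorem, each of these $2\ell$ disjoint circles encloses a root of $P$. Hence all roots of $P$ have real part in $(-1/\ell,0)$.

Let $q(s)=s^{2\ell}P(1/s)=1+s+\cdots$, and write $q(s)^m=\sum_kL_ks^k$. Then $L_0=1$ and $L_1=m$. We claim that, for large $m$,
\begin{equation}\label{eq:levels}
L_k\le mL_{k-1}\qquad\text{for all }k\ge1 .
\end{equation}
The coefficients of $q$ are positive up to its degree, so $q'\le k_0q$ coefficientwise for some constant $k_0$. Thus $(q^m)'\le mk_0q^m$ coefficientwise, which means $kL_k\le mk_0L_{k-1}$. This proves \eqref{eq:levels} for $k\ge k_0$. For each fixed $k$ we have $L_k=m^k/k!+O(m^{k-1})$, so $L_k/(mL_{k-1})\to1/k$. This covers $2\le k<k_0$.

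By \eqref{eq:levels}, there is a finite rooted tree with $L_k$ vertices at depth $k$ in which every vertex has at most $m$ children. Set $\mat Q_{vw}=1$ if $w$ is a child of $v$, let $\mat Q_{v,\mathrm{root}}$ be $m$ minus the number of children of $v$, and set all other entries to zero. The row sums are $m$. The diagonal is zero, because the root has exactly $m$ children. Every cycle passes through the root, and the simple cycles of length $k$ have total weight $mL_{k-1}-L_k$. Expanding the determinant over cycles gives
\[
\det(\mat I-s\mat Q)=1-\sum_{k\ge1}(mL_{k-1}-L_k)s^k=(1-ms)\,q(s)^m .
\]
So the nonzero eigenvalues of $\mat Q$ are $m$, which is simple, and the roots of $P$.

Finally, replace each vertex $v$ by copies $(v,1),\dots,(v,n)$, for any $n\ge m$. Set $\mat C_{(v,i),(w,j)}=1$ if $j\le\mat Q_{vw}$, and $0$ otherwise. Then $\mat C$ has zero diagonal and row sums $m$. Its rows do not depend on $i$, so $\mat C=\mat E\mat E'$, where $\mat E$ duplicates each coordinate $n$ times and $\mat E'\mat E=\mat Q$. Hence $\mat C$ and $\mat Q$ have the same nonzero eigenvalues, with multiplicities.
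\end{proof}

A \emph{block of degree $m$} is a group as above, with $\mat C$ given by Lemma~\ref{lem:block} for $\nu=\eps/(2\kappa)$. Write $X=s\one+X^\perp$, with $X^\perp$ in the $\mat C$-invariant complement of $\one$. We call $s$ the \emph{level} of the block and $X^\perp$ its \emph{deviation}. While the block is on,
\begin{equation}\label{eq:block}
\dot s=I(t)-(\eps+\kappa m)s,\qquad \dot X^\perp=-(\eps\mat I+\kappa\mat C)X^\perp .
\end{equation}
The eigenvalues of the second equation have real part less than $-\eps/2$. In a suitable norm, therefore, $|X^\perp(t)|\le e^{-\eps t/2}|X^\perp(0)|$.

\subsubsection{Continuous negation}

A block repressed by a single neuron obeys \eqref{eq:negation} after rescaling, with $\lambda=\eps+\kappa m$. This lets us add arbitrary excitation to a given network. We call an affine function \emph{$\tau$-small} if its Lipschitz constant and its absolute value at the origin are at most $\tau$. Tuples of variables carry the maximum norm.

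\begin{lemma}\label{lem:normal}
Let $H$ be a graph on $p$ vertices with repression matrix $\mat M_H$. Let $D(x)=\mat Vx+v$ be an affine map of $\R^p$ with $\mat V+\eps\mat I+\kappa\mat M_H\ge0$ entrywise, and let $B\ge1$ and $\tau>0$.

There are a graph $G$ containing $H$ as an induced subgraph, a value of $\theta$, and affine coordinates $(x,\zeta,\zeta^\perp)$ on the state space of $G$ with the following properties. The vector $x$ lists the activities on $H$, and $\zeta\in\R^{p+2}$. In the region $\max\{|x|,|\zeta|,|\zeta^\perp|\}\le B$, every neuron outside $H$ is on and has positive activity, and the dynamics are
\begin{equation}\label{eq:normal}
\dot x_i=\max\{-x_i,\ D_i(x)+\xi_i\},\qquad
\dot\zeta_l=\Lambda_l(\xi_l'-\zeta_l),\qquad
\dot\zeta^\perp=\mat T\zeta^\perp .
\end{equation}
Here $\Lambda_l\ge1$, each $\xi_i$ is a $\tau$-small affine function of $(x,\zeta,\zeta^\perp)$, and each $\xi'_l$ is a $\tau$-small affine function of $(x,\dot x,\zeta,\zeta^\perp)$. The norm on $\zeta^\perp$ satisfies $\|e^{t\mat T}\|\le e^{-\eps t/2}$ for $t\ge0$.
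\end{lemma}

The graph has one negation block for each neuron of $H$, one further block that supplies biases, and a large pool that keeps $u$ nearly constant. The proof is in Appendix~\ref{app:sim}.

\subsubsection{Putting everything together}

Let $K^+$ be a closed ball containing $K$ in its interior. After a translation, $K^+\subset[1,\infty)^d$. Take $F_0$ from Lemma~\ref{lem:relu}. Let $H$ be the edgeless graph on $d$ \emph{integrators}, with activities $y$, and one \emph{threshold neuron} for each $p_k$, with activity $r_k$. For a small $\mu>0$, apply Lemma~\ref{lem:normal} with $\tau=\mu^2$, with $B=2+\max_{k,\,y\in K^+}\max\{|y|,|p_k(y)|\}$, and with the drives
\[
\mu\Big(\mat Ay+a+\sum_kb_kr_k\Big)\ \text{ for the integrators},\qquad
\eps\big(p_k(y)-r_k\big)\ \text{ for neuron } k .
\]
For small $\mu$ all entries of $\mat V$ are at least $-\eps$, so the lemma applies.

Write $z=(r,\zeta,\zeta^\perp)$. The \emph{model system} is \eqref{eq:normal} with the integrators always following their drives, extended by the same formulas to the whole space. Its first equations are
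\begin{equation}\label{eq:model}
\begin{aligned}
\dot y&=f(y,z):=\mu\Big(\mat Ay+a+\sum_kb_kr_k\Big)+\xi_y,\\
\dot r_k&=\max\{-r_k,\ \eps(p_k(y)-r_k)+\xi_k\}.
\end{aligned}
\end{equation}
From now on $y$ carries the Euclidean norm, and constants in $O(\cdot)$ do not depend on $\mu$.

\begin{lemma}\label{lem:slow}
For all sufficiently small $\mu$, the model system has an invariant graph $z=\Psi(y)$, where $\Psi$ is $C^1$ on $\R^d$, such that
\begin{enumerate}
\item[(i)] along every solution, $e^{\eps t/4}|z-\Psi(y)|$ is nonincreasing;
\item[(ii)] $\Psi(y)=\big(([p_k(y)]_+)_k,0,0\big)+O(\mu)$ on $K^+$, and its $r$-components are nonnegative;
\item[(iii)] the field $\hat F(y)=f(y,\Psi(y))/\mu$ satisfies $\|\hat F-F\|_{C^1(K^+)}<\eta$.
\end{enumerate}
\end{lemma}

The proof, in Appendix~\ref{app:sim}, uses the classical Lyapunov--Perron method. Differentiability holds because solutions spend zero time on the thresholds.

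\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decrease $\eta$ so that every field within $2\eta$ of $F$ points strictly inward on $\partial K$. Let $\Phi(y)$ be the state with coordinates $(y,\Psi(y))$, and consider the tube
\[
\mathcal N=\{(y,z):y\in K,\ |z-\Psi(y)|\le\rho_0\}.
\]
By Lemma~\ref{lem:slow}(ii), for small $\mu$ and $\rho_0$ the tube lies in the interior of the region of Lemma~\ref{lem:normal}. In the tube, each integrator has activity at least $1$ and drive $O(\mu)$, so it is on. Hence the CTLN agrees with the model system near $\mathcal N$, and $\Phi(K)\subset\R^n_{\ge0}$. Moreover, $\dot y=\mu(\hat F(y)+O(\rho_0))$ in $\mathcal N$, so for small $\rho_0$ the variable $y$ cannot leave $K$. By part (i), $\mathcal N$ is forward invariant and is attracted exponentially to $\Phi(K)$. Part (iii) completes the proof.
\end{proof}

\subsection{Chaotic attractors}

\begin{corollary}[CTLNs can be chaotic]\label{cor:chaos}
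Let $\mathcal A_1,\dots,\mathcal A_J$ be hyperbolic attractors of smooth flows on closed manifolds. Some CTLN has $J$ disjoint attractors that are orbit equivalent to them. In particular, some CTLN has an attractor with dense periodic orbits, sensitive dependence on initial conditions, and positive topological entropy.
\end{corollary}

\begin{proof}
Embed the manifolds disjointly in some $\R^d$. Extend the flows to a smooth field $F$ that contracts the normal directions, so that each $\mathcal A_j$ is a hyperbolic attractor of $F$. Let $K$ be a union of small disjoint trapping regions whose maximal invariant sets are the $\mathcal A_j$. Apply Theorem~\ref{thm:main} with $\eta$ small enough for structural stability. The maximal invariant subset of $\mathcal N$ is the image under $\Phi$ of the maximal invariant set of $\hat F$ in $K$, which gives the first claim.

For the second, take the suspension of the Smale--Williams solenoid. Its continuation is a hyperbolic attractor that is not a single orbit, and every such attractor has the three listed properties \citep{FH}.
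\end{proof}

\subsection{Oriented graphs}

A graph is \emph{oriented} if it has no bidirectional edge. For legal parameters, an oriented graph without sinks has no stable fixed point \citep{MDIC}, so Theorem~\ref{thm:main} cannot hold within this class. Attraction is the only part that fails.

\begin{theorem}\label{thm:oriented}
In the setting of Theorem~\ref{thm:main}, there is an oriented graph without sinks whose CTLN $\eta$-simulates $F$ on $K$. In particular, such CTLNs can have positive topological entropy.
\end{theorem}

\begin{proof}
Construct $G$ as in Theorem~\ref{thm:main}, but for system \eqref{eq:drive} with $g=1-\eps+2(1+\delta)$. Let $G'$ have vertices $(i,c)$, for $i\in G$ and $c\in\mathbb Z/3$, with an edge $(j,c)\to(i,c+1)$ whenever $j\to i$ in $G$. This graph is oriented. It has no sinks, since every vertex of $G$ has an edge to the pool.

The subspace on which $x_{(i,c)}=x_i$ does not depend on $c$ is invariant. On it, the argument of $[\cdot]_+$ for $(i,c)$ in \eqref{eq:ctln} is
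\[
\theta-(1+\delta)\Big(3\sum_jx_j-x_i\Big)+\kappa\sum_{j\to i}x_j .
\]
This is the corresponding expression for $G$ minus $2(1+\delta)\sum_jx_j$. So the subspace carries system \eqref{eq:drive} for $G$ with the chosen $g$.
\end{proof}

\section{Fixed points do not determine the dynamics}\label{sec:fp}

\subsection{Chaos with a single stable fixed point}

A nondegenerate zero of $F$ in $K$ gives a fixed point of every sufficiently accurate simulation. When $F$ has no zero, the fixed points can be made as simple as possible.

\begin{theorem}\label{thm:unique}
In Theorem~\ref{thm:main}, suppose that $F$ has no zero in $K$. Then the graph can be chosen so that its CTLN has exactly one fixed point. This fixed point is exponentially stable, and its support is a clique.
\end{theorem}

We add two kinds of neurons. A \emph{detector} for a threshold neuron $k$ is repressed by $k$ and by all the repressors of $k$. It is graphically dominated by $k$, so it is silent at every fixed point. It does fire briefly when the input of $k$ rises through zero, because $k$ responds with a lag. A single \emph{watchdog} is repressed by the detectors, and it represses every other neuron outside the pool. At a fixed point the watchdog shuts down the simulation, while along the simulated flow the detectors keep it off. The proof is in Appendix~\ref{app:fp}.

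A hyperbolic attractor other than an equilibrium has a trapping region without zeros. The proof of Corollary~\ref{cor:chaos} therefore gives the following.

\begin{corollary}
Any finite collection of hyperbolic attractors, none of which is an equilibrium, occurs up to orbit equivalence in a CTLN whose only fixed point is stable. In particular, a unique stable fixed point need not be globally attracting, and the number of attractors is not bounded by any function of the number of fixed points.
\end{corollary}

\subsection{Supports of stable fixed points}

The clique conjecture would have allowed only cliques inside the support of a stable fixed point. In fact, no induced subgraph is forbidden, whatever the parameters.

\begin{theorem}\label{thm:support}
Every graph $H$ is an induced subgraph of a graph whose CTLN has an exponentially stable fixed point with full support.
\end{theorem}

\begin{proof}
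Apply Lemma~\ref{lem:normal} with $D(x)=\eps(\one-x)$, $B=2$, and a small $\tau$. Consider the affine system obtained from \eqref{eq:normal} by letting every $x_i$ follow its drive. Each coordinate of $x$ and $\zeta$ relaxes, at rate at least $\eps$, toward a function with Lipschitz constant $O(\tau)$. The system is thus a contraction in the maximum norm, with rate $\eps/2$. Its equilibrium has $x=\one+O(\tau)$, $\zeta=O(\tau)$, and $\zeta^\perp=0$. Near that point all neurons are on and have positive activity, so the CTLN agrees with the affine system.
\end{proof}

\section{Conclusions}

Two fixed inhibitory weights and a directed graph suffice to reproduce every hyperbolic attractor, and non-stationary attractors need leave no trace in the set of fixed points. Rules that infer attractors from fixed points must therefore depend on further hypotheses, such as the size or the structure of the graph.

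Our graphs are very large and depend on $\eps$ and $\delta$, and the attraction we prove is local. We have not proved that the small examples of \citet{MDIC} are chaotic. It also remains open whether a simulation can attract all trajectories, and whether the chaotic sets in oriented graphs can be made attracting.

\appendix

\section{Omitted proofs}

\subsection{Proofs from Section~\ref{sec:sim}}\label{app:sim}

\begin{proof}[Proof of Lemma~\ref{lem:relu}]
Approximate $F$ within $\eta/4$ in $C^1(K^+)$ by a polynomial field. Powers of linear forms span the polynomials, so this field is a finite sum of terms $b\,\phi(c\cdot y)$ with $|c|=1$ and $\phi$ a univariate polynomial. Replace each $\phi$ by its piecewise linear interpolant on a finite grid of mesh $3\rho$ that covers the range of $c\cdot y$ on $K^+$.

The interpolant is an affine function plus a combination of functions $[s-s_l]_+$ with coefficients $O(\rho)$. Its values and one-sided derivatives are within $O(\rho)$ of those of $\phi$. For each $y$ and each term, at most one knot is within $\rho$ of $c\cdot y$, so the freedom in $\chi$ changes the derivative by $O(\rho)$. For small $\rho$, (i) and (ii) thus hold with $\eta/3$ in place of $\eta/2$. Append the prescribed functions with $b_k=0$.

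Add a small multiple of the identity to $\mat A$, so that all the matrices $\mat A+\sum_{k\in\sigma}b_kc_k^\top$ are invertible. Each $y_\sigma$ is then an invertible affine function of $a$. Hence (iii) fails only for $a$ in finitely many hyperplanes, which a small change of $a$ avoids.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Let $\Gamma=\mat V+\eps\mat I+\kappa\mat M_H\ge0$. The graph $G$ consists of $H$, of $p$ \emph{negation blocks} of degree $m$, of a \emph{source block} of degree $m'$, and of a \emph{pool} of $N\ge2$ neurons. The only repressions are those inside $H$, those inside the blocks, and those specified below. Put
\[
\lambda=\eps+\kappa m,\qquad\lambda'=\eps+\kappa m',\qquad\Lambda=\eps+gN,\qquad\theta=\Lambda U/\eps,
\]
where $U>0$ will be chosen later. We first derive the equations assuming that all neurons outside $H$ are on, and we verify this at the end.

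\emph{The pool.} Pool neurons neither repress nor are repressed. Let $\Pi$ be their total activity, and let $S$ be the total activity of all other neurons. Then $u=\theta-g(\Pi+S)$ and $\dot\Pi=Nu-\eps\Pi$. Hence $w=u-U$ satisfies
\begin{equation}\label{eq:pool}
\dot w=-\Lambda w-g(\eps S+\dot S).
\end{equation}
The deviations of the pool neurons from their mean decay at rate $\eps$ and affect nothing else.

\emph{The source.} This block has no outside repressor. Write its level as $(U+\omega)/\lambda'$. By \eqref{eq:block},
\[
\dot\omega=\lambda'(w-\omega).
\]
Below, $\err$ denotes a linear function of $\omega$, $w$, and the block deviations, with coefficients independent of $N$. If a neuron is repressed by $k$ source neurons, then $u$ and these repressors together contribute $U(1-\kappa k/\lambda')+\err$ to its drive. We call the first term its \emph{bias}. Every real number not exceeding $U$ is within $\kappa U/\lambda'$ of an available bias.

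\emph{Negation.} Every neuron of the $j$th negation block is repressed by neuron $j$ of $H$. It is also repressed by a fixed set of source neurons, chosen so that its bias $\kappa\hat C$ is as close as possible to $\kappa C$, for a constant $C$ to be chosen. Write the level of the block as $\kappa\bar x_j/\lambda$. Then \eqref{eq:block} gives
\[
\frac{d\bar x_j}{dt}=\lambda(\hat C-x_j-\bar x_j+\err).
\]
So the negation error $e_j=x_j+\bar x_j-\hat C$ satisfies $\dot e_j=\lambda(\dot x_j/\lambda+\err-e_j)$.

\emph{The neurons of $H$.} Neuron $i$ is repressed by $n_{ij}=\lfloor\lambda\Gamma_{ij}/\kappa^2\rfloor$ neurons of the $j$th negation block. They contribute $-\gamma_{ij}\bar x_j+\err$ to its drive, where $\gamma_{ij}=\kappa^2n_{ij}/\lambda$ and $0\le\Gamma_{ij}-\gamma_{ij}\le\kappa^2/\lambda$. Give it the bias $\beta_i$ closest to $v_i+C\sum_j\gamma_{ij}$. Substituting $\bar x_j=\hat C-x_j+e_j$ shows that its drive is $D_i(x)+\xi_i$, where
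\begin{equation}\label{eq:xi}
\xi_i=-\sum_j\gamma_{ij}e_j+\sum_j(\gamma_{ij}-\Gamma_{ij})x_j+\Big(\beta_i-v_i-\hat C\sum_j\gamma_{ij}\Big)+\err .
\end{equation}

\emph{Coordinates.} Set $\zeta=(\alpha_1e,\alpha_2\omega,\alpha_3w)$. Let $\zeta^\perp$ be $\alpha_4$ times the vector of all block and pool deviations. Its norm is the maximum of the block norms introduced after \eqref{eq:block} and the maximum norm on the pool. Together with $x$, these are affine coordinates. They put the system in the form \eqref{eq:normal}, with rates $\lambda,\lambda',\Lambda$ and with the functions $\xi'$ equal to
\begin{equation}\label{eq:xiprime}
\alpha_1(\dot x_j/\lambda+\err),\qquad \alpha_2w,\qquad -g\alpha_3(\eps S+\dot S)/\Lambda .
\end{equation}
Choose the constants in the following order, where ``small'' means $(\tau/4)$-small.
\begin{enumerate}
\item Take $\alpha_1\ge1$ so large that the first term of \eqref{eq:xi} is small. This uses only $0\le\gamma_{ij}\le\Gamma_{ij}$.
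\item Take $m$ so large that $\lambda\ge1$ and that the second term of \eqref{eq:xi} and the terms $\alpha_1\dot x_j/\lambda$ are small.
\item Put $C=(\lambda+4)B$, and take $U$ larger than all the requested biases.
\item Take $m'$ so large that $\lambda'\ge1$, $|\hat C-C|\le1$, and the third term of \eqref{eq:xi} is small. Fix blocks with enough neurons for all the repressions above.
\item Take $\alpha_2$, and then $\alpha_3$ and $\alpha_4$, so large that $\alpha_2w$ and all terms involving $\err$ are small.
\item Take $N$ so large that $\Lambda\ge1$ and the last function in \eqref{eq:xiprime} is small. This is possible because $\eps S+\dot S$ is affine in $(x,\dot x,\zeta,\zeta^\perp)$, does not involve the pool deviations, and has coefficients independent of $N$.
\end{enumerate}

\emph{The auxiliary neurons are on.} In the stated region, $|x_j|,|e_j|\le B$. A neuron of the $j$th negation block has activity $\kappa(\hat C-x_j+e_j)/\lambda+\err$ and drive $-\kappa e_j+\err$. By the choice of $C$, its activity and the sum of its activity and drive are both at least $\kappa/\lambda+\err$. For a source neuron, both quantities are $U/\lambda'+\err$. All of these are positive if the constants in step 5 are large enough.

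Finally, the mean activity of the pool is $(\theta-u-gS)/(gN)$, which tends to $U/\eps$ uniformly on the region as $N\to\infty$. For large enough constants in steps 5 and 6, both $u$ and every pool activity $X$ are therefore positive. The sum of activity and drive of a pool neuron is then $u+(1-\eps)X>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
The model system is continuous, piecewise affine, and globally Lipschitz. As functions of $(y,z)$, the map $f$ has Lipschitz constant $O(\mu)$, and all $\xi$ and $\xi'$ have Lipschitz constant $O(\mu^2)$.

\emph{Step 1: contraction of the fast variables.} Consider two solutions of the $z$-equations, driven by two continuous functions $y(t)$, and write $\Delta$ for differences. By \eqref{eq:model}, at each time there is $s_k\in[0,1]$ such that
\begin{equation}\label{eq:dr}
\Delta\dot r_k=-\big(1-(1-\eps)s_k\big)\Delta r_k+s_k(\eps c_k\cdot\Delta y+\Delta\xi_k).
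\end{equation}
Suppose that $|\Delta z|>4|\Delta y|$, and consider a component that attains the maximum in $|\Delta z|$. The upper right derivative of its norm is at most $(-3\eps/4+O(\mu^2))|\Delta z|$ for $r_k$, at most $\Lambda_l(-1+O(\mu^2))|\Delta z|$ for $\zeta_l$, and at most $-(\eps/2)|\Delta z|$ for $\zeta^\perp$. So, for small $\mu$,
\begin{equation}\label{eq:cone}
e^{\eps t/2}|\Delta z(t)|\ \text{ is nonincreasing while }\ |\Delta z|>4|\Delta y| .
\end{equation}
In particular, for constant $y$ the $z$-equations are a contraction. Their equilibrium satisfies $r_k=[p_k(y)+\xi_k/\eps]_+$, $\zeta=\xi'$, and $\zeta^\perp=0$, so it equals
\[
z^*(y)=\big(([p_k(y)]_+)_k,0,0\big)+O(\mu^2)(1+|y|).
\]

\emph{Step 2: the invariant graph.} For continuous functions on $(-\infty,0]$, put $\|\phi\|=\sup_{t\le0}e^{\eps t/4}|\phi(t)|$. Given $y(\cdot)$ of finite norm, solve the $z$-equations starting from $z^*(0)$ at time $-T$. Comparison with the constant solution, using \eqref{eq:cone}, gives $e^{\eps t/4}|z(t)-z^*(0)|\le4\|y\|$. By \eqref{eq:cone} again, these solutions converge locally uniformly as $T\to\infty$. The limit $z[y]$ is the only solution of finite norm, and
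\begin{equation}\label{eq:gain}
\|z[y]-z[\tilde y]\|\le4\|y-\tilde y\| .
\end{equation}
For each $y_0\in\R^d$, the map
\[
y(\cdot)\ \longmapsto\ \Big(t\mapsto y_0-\int_t^0f(y,z[y])\Big)
\]
therefore has Lipschitz constant $O(\mu)\le1/2$. So the model system has exactly one solution of finite norm with $y(0)=y_0$. Define $\Psi(y_0)=z(0)$. The graph of $\Psi$ is invariant, since time shifts preserve finiteness of the norm. Two such solutions satisfy $\|\Delta y\|\le2|\Delta y_0|$ and $\|\Delta z\|\le8|\Delta y_0|$, so $\Psi$ is $8$-Lipschitz.

Comparing with the constant function $y_0$ gives, uniformly for $y_0\in K^+$,
\begin{equation}\label{eq:frozen}
\|y-y_0\|+\|z-z^*(y_0)\|=O(\mu).
\end{equation}
Also, $\dot r_k\ge-r_k$ implies $r_k(0)\ge e^tr_k(t)$, and the right side tends to $0$ as $t\to-\infty$. This proves (ii).

For (i), compare a given solution at time $t$ with the solution on the graph that has the same $y(t)$. By \eqref{eq:cone} and the Lipschitz bounds on $\Psi$ and $f$, the upper right derivative of $|z-\Psi(y)|$ is at most $(-\eps/2+O(\mu))|z-\Psi(y)|$.

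\emph{Step 3: solutions spend zero time on the thresholds.} Write $X=(y,z)$. Neuron $k$ is on exactly when the affine function
\[
q_k(X)=\eps p_k(y)+(1-\eps)r_k+\xi_k
\]
is positive. For an index set $\sigma$, consider the affine system in which $\dot r_k$ equals the drive for $k\in\sigma$ and equals $-r_k$ otherwise. Its equilibria have $\zeta^\perp=0$ and solve
\[
\mat Ay+a+\sum_kb_kr_k+\xi_y/\mu=0,\qquad
r_k=\begin{cases}p_k(y)+\xi_k/\eps&k\in\sigma,\\0&k\notin\sigma,\end{cases}\qquad \zeta=\xi' .
\]
This linear system has a fixed size. By Lemma~\ref{lem:relu}(iii), it converges to a nonsingular one as $\mu\to0$. For small $\mu$, the affine system therefore has the form $\dot X=\mat J_\sigma(X-X_\sigma)$ with $\mat J_\sigma$ invertible. Moreover, $q_k(X_\sigma)$ tends to $p_k(y_\sigma)$ or to $\eps p_k(y_\sigma)$, so it is nonzero.

Suppose that $q_k$ vanishes along a solution on a set $E$ of times of positive measure. Shrinking $E$, we may assume that the set $\sigma$ of threshold neurons that are on is constant on $E$. Let $\ell$ be the linear part of $q_k$. Put $\phi_0=q_k(X(t))$ and $\phi_i=\ell\,\mat J_\sigma^i(X(t)-X_\sigma)$ for $i\ge1$. These are $C^1$ functions with $\dot\phi_i=\phi_{i+1}$ on $E$. The derivative of a $C^1$ function vanishes almost everywhere on its zero set, so by induction all $\phi_i$ vanish almost everywhere on $E$.

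Since $\mat J_\sigma$ is invertible, the Cayley--Hamilton theorem expresses the identity as a combination of positive powers of $\mat J_\sigma$. Hence $\ell(X(t)-X_\sigma)=0$ for some $t\in E$. This gives $q_k(X_\sigma)=q_k(X(t))=0$, a contradiction.

\emph{Step 4: $\Psi$ is $C^1$.} Let $X(t;y_0)$ be the solution from Step 2. By Step 3, the Jacobian $\mat J(t)$ of the model system at $X(t;y_0)$ exists for almost every $t$. The estimates of Steps 1 and 2 apply to the variational equation with coefficient $\mat J(t)$. So it has at most one solution $(Y,Z)$ of finite norm with $Y(0)$ equal to a given unit vector $v$.

Let $y_n\to y_0$ and $h_n\to0$ with $h_n\ne0$. The quotients
\[
\frac{X(\cdot\,;y_n+h_nv)-X(\cdot\,;y_n)}{h_n}
\]
are bounded in norm and uniformly Lipschitz on compact intervals. For almost every $t$, both trajectories eventually lie in the same open region of linearity as $X(t;y_0)$. By the Arzel\`a--Ascoli theorem and dominated convergence, every subsequence has a further subsequence converging to a finite-norm solution of the variational equation with $Y(0)=v$. By uniqueness, the whole sequence converges, and the limit does not depend on $(y_n)$ or $(h_n)$. Thus the directional derivatives of $\Psi$ exist and are continuous, and $D\Psi(y_0)v=Z(0)$.

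\emph{Step 5: the $C^1$ estimate.} Part (ii) gives $\hat F=F_0+O(\mu)$ on $K^+$. For the derivative, note that $\|Y\|\le2$ and $\|Z\|\le8$, so $\|Y-v\|=O(\mu)$. The $r_k$-component of $Z$ solves \eqref{eq:dr}, where $s_k(t)$ is now the indicator that neuron $k$ is on. By variation of constants, its value at time $0$ is $\chi_k\,c_k\cdot v+O(\mu)$, where
\[
\chi_k=\int_{-\infty}^0\eps s_k(t)\exp\Big(-\int_t^0\big(1-(1-\eps)s_k(t')\big)\,dt'\Big)dt .
\]
We have $\chi_k\in[0,1]$, because $\eps s_k\le1-(1-\eps)s_k$. If $y_0\in K^+$ and $p_k(y_0)\ge\rho$, then \eqref{eq:frozen} shows that $s_k=1$ on an interval $[-T_\mu,0]$, with $T_\mu\to\infty$ uniformly as $\mu\to0$. Hence $\chi_k\to1$. In the same way, $\chi_k\to0$ if $p_k(y_0)\le-\rho$. Since
\[
D\hat F(y_0)=\mat A+\sum_k\chi_kb_kc_k^\top+O(\mu),
\]
part (iii) follows from Lemma~\ref{lem:relu}(i) and (ii).
\end{proof}

\subsection{Proofs from Section~\ref{sec:fp}}\label{app:fp}

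\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Since $F$ has no zero in $K$, there are $c_0,T\in(0,1)$ with the following property. For every $y_0\in K$, the ball of radius $T(1+\max_{K^+}|F|)$ about $y_0$ lies in $K^+$, and some coordinate of $F$ has absolute value at least $2c_0$ throughout it. We may assume $\eta<c_0$. In Lemma~\ref{lem:relu}, include all the functions $\pm(y_i-lc_0T/3)$, with $l\in\mathbb Z$, that vanish somewhere on $K^+$.

To the graph of Theorem~\ref{thm:main}, add $n_0$ detectors for each threshold neuron, and one watchdog. The watchdog is repressed exactly by the detectors, and it represses every other neuron outside the pool. A detector for $k$ is repressed exactly by $k$ and the repressors of $k$, and it represses only the watchdog. We choose $n_0$ between steps 5 and 6 in the proof of Lemma~\ref{lem:normal}, that is, just before the size $N$ of the pool.

\emph{The fixed point.} Let $x$ solve \eqref{eq:fp}. Then $u>0$, since otherwise $x=0$ and $u=\theta$. For a threshold neuron $k$, put $I=u-\kappa(\mat Mx)_k$, so that $x_k=[I]_+/\eps$. Each of its detectors has activity $[I-\kappa x_k]_+/\eps$, which is zero because $\kappa>\eps$. The watchdog therefore has activity $u/\eps$. Every neuron it represses is silent, because $u-\kappa u/\eps<0$.

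The pool neurons also have activity $u/\eps$, and $u=\theta-g(N+1)u/\eps$ determines $u$. This point does solve \eqref{eq:fp}, so it is the unique fixed point. Its support is the clique formed by the pool and the watchdog, and all other neurons are off. The Jacobian is block triangular, with diagonal blocks $-\eps\mat I-g\one\one^\top$ and $-\mat I$. The fixed point is thus exponentially stable.

\emph{The model system.} We model the watchdog as off, and justify this below. Its activity then satisfies $\dot x_*=-x_*$, and we include it among the deviations in $\zeta^\perp$. It adds $-\kappa x_*$ to the drives outside the pool, including those of the source block. We count these terms as part of $\err$. A detector for $k$ obeys
\begin{equation}\label{eq:detector}
\dot h=\max\{-h,\ \eps(p_k(y)-h)-\kappa r_k+\xi_k\}.
\end{equation}
Detectors affect the other variables only through $S$ and $\dot S$ in \eqref{eq:pool}. Since $N$ is chosen after $n_0$, the conclusions of Lemma~\ref{lem:normal} still hold for the original neurons. The region now also imposes $|h|\le B$, and the $\tau$-small functions $\xi'$ also depend on the detectors and their derivatives.

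Append the detectors to $z$, each with weight $\eps/(8\kappa)$ in the maximum norm. Three points in the proof of Lemma~\ref{lem:slow} need to be checked.
\begin{itemize}
\item Suppose that a detector attains the maximum in $|\Delta z|>4|\Delta y|$. By \eqref{eq:detector}, the upper right derivative of $|\Delta h|$ is at most $-\eps|\Delta h|+2\kappa|\Delta z|=-(3\eps/4)|\Delta h|$. So \eqref{eq:cone} holds.
\item The detector components of $z^*(y)$ are zero, as in the computation of the fixed point.
\item In Step 3, the equilibrium value of a detector in an affine piece is $0$ or $(\eps p_k-\kappa r_k+\xi_k)/\eps$. Substituting these values leaves a system of the same fixed size and with the same limit. At the equilibrium, the sum of the detector's activity and drive is $1$ or $1/\eps$ times $\eps p_k-\kappa r_k+\xi_k$. This last quantity tends to $\eps p_k(y_\sigma)$ or $-\delta p_k(y_\sigma)$, so it is nonzero.
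\end{itemize}
The rest of the proof is unchanged. Lemma~\ref{lem:slow} therefore holds, with constants independent of $n_0$. On the invariant graph, $x_*=0$ and all detector activities are nonnegative.

\emph{The watchdog is off.} Consider a solution on the invariant graph with $y(0)\in K$. During $[-T/\mu,0]$ it stays in the ball chosen above, so some coordinate of $y$ is monotone with speed at least $c_0\mu$. Hence there is a threshold neuron $k$ such that $P(t)=\eps p_k(y(t))$ has derivative at least $\eps c_0\mu$ on this interval and vanishes at a time $t_0$ in its middle third.

Since $r_k\ge0$ and $\xi_k=O(\mu^2)$ on the interval, we have
\[
\dot r_k\le-\eps r_k+[P]_++O(\mu^2).
\]
The function $P$ is negative for a time of at least $T/(3\mu)$ before $t_0$, so $r_k(t_0)=O(\mu^2)$. Put $t_1=t_0+1/(2\kappa)$, which is negative for small $\mu$. For $t\in[t_0,t_1]$,
\[
r_k(t)\le(t-t_0)P(t)+O(\mu^2)\le\frac{P(t)}{2\kappa}+O(\mu^2).
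\]
By \eqref{eq:detector}, every detector for $k$ satisfies $\dot h\ge-\eps h+P/2-O(\mu^2)$ on $[t_0,t_1]$. Thus $h(t_1)\ge c_1\mu$ for small $\mu$, with $c_1>0$ independent of $\mu$, $n_0$, and $y(0)$. Since $\dot h\ge-h$, it follows that $h(0)\ge c_1\mu e^{-T/\mu}$.

Choose $n_0$ so that $\kappa n_0c_1\mu e^{-T/\mu}>2U$. On $\Phi(K)$ we have $u<2U$ and $x_*=0$, so the watchdog is off there. By compactness, it is off near a sufficiently thin tube $\mathcal N$. The CTLN agrees with the model system near that tube, and the proof of Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
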